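\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\p}{\partial}

\begin{document}

\title[Partial data in a slab]{A short proof of uniqueness with partial data
for a magnetic Schr\"odinger operator in an infinite slab}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krupchyk, Lassas and Uhlmann showed that partial boundary measurements in an
infinite slab in $\R^n$, $n\ge3$, determine a compactly supported magnetic
field and electric potential. We give one short, self-contained argument for
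their two theorems, which concern measurements on opposite faces and on the
same face. The slab is doubled to a cylinder, where a single phase yields
complex geometric optics solutions vanishing on both faces. The argument also
allows arbitrarily small measurement sets when the coefficients reach the
boundary.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Our aim is to simplify the proof of the two main theorems of Krupchyk, Lassas
and Uhlmann \cite{KLU}. Let $n\ge3$ and $L>0$, write
$x=(x',x_n)\in\R^{n-1}\times\R$, and set
\[
\Sigma=\{0<x_n<L\},\qquad \Gamma_1=\{x_n=L\},\qquad \Gamma_2=\{x_n=0\}.
\]
Given $A\in W^{1,\infty}(\Sigma,\C^n)$ and $q\in L^\infty(\Sigma,\C)$ with
compact support in $\overline\Sigma$, put
\[
\cL_{A,q}=\sum_{j=1}^n(-i\p_j+A_j)^2+q .
\]
Fix $k\ge0$. For compactly supported $f\in H^{3/2}(\Gamma_1)$, the direct
problem is
\begin{equation}\label{direct}
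(\cL_{A,q}-k^2)u=0\ \text{ in }\Sigma,\qquad u|_{\Gamma_1}=f,\qquad
u|_{\Gamma_2}=0 .
\end{equation}
As in \cite{KLU}, a solution is called admissible if it obeys a radiation
condition, and $k$ is called admissible if such solutions are unique; see
Definition \ref{def_adm}. For admissible $k$ the problem \eqref{direct} has
exactly one admissible solution $u$, and the Dirichlet--to--Neumann map is
\[
\cN_{A,q}f=(\p_\nu+iA\cdot\nu)u|_{\p\Sigma},
\]
where $\nu$ is the exterior unit normal. The magnetic field is the two-form
$dA$, with components $\p_jA_l-\p_lA_j$.

\begin{thm}\label{main}
Let $A^{(j)}\in W^{1,\infty}(\Sigma,\C^n)$ and
$q^{(j)}\in L^\infty(\Sigma,\C)$, $j=1,2$, be supported in an open ball
$B\subset\R^n$, and let $k\ge0$ be admissible for both operators
$\cL_{A^{(j)},q^{(j)}}$. Let $\gamma\subset\Gamma_1$ and
$\gamma'\subset\p\Sigma$ be relatively open sets, neither of which is
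contained in $\overline B$. Suppose that
\begin{equation}\label{data}
(\cN_{A^{(1)},q^{(1)}}f)|_{\gamma'}=(\cN_{A^{(2)},q^{(2)}}f)|_{\gamma'}
\quad\text{for all } f\in C_0^\infty(\gamma).
\end{equation}
Then $dA^{(1)}=dA^{(2)}$ and $q^{(1)}=q^{(2)}$ in $\Sigma$.
\end{thm}

In \cite[Theorems 1.1 and 1.2]{KLU} the non-empty open sets $\gamma,\gamma'$
satisfy $\Gamma_1\cap\overline B\subset\gamma$ and
$\Gamma_j\cap\overline B\subset\gamma'\subset\Gamma_j$, with $j=2$ in the
first theorem and $j=1$ in the second. Such sets are not contained in
$\overline B$, because a non-empty subset of a hyperplane cannot be both open
and compact. Thus Theorem \ref{main} contains both results. Their further
hypothesis, that $k$ is admissible for $\cL_{-A^{(j)},q^{(j)}}$, holds
automatically by Proposition \ref{exist}.

The proof in \cite{KLU} uses solutions which vanish on one face, with a
different construction for each theorem. We discard the measurements on
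$\overline B\cap\p\Sigma$ and use solutions which vanish on both faces. For
$L=\pi$ they are modelled on the harmonic functions
\[
e^{\pm\tau\omega\cdot x'}\sin\tau x_n,\qquad |\omega|=1,\quad
\tau=1,2,\dots,
\]
viewed as odd functions on the cylinder $\R^{n-1}\times(\R/2\pi\Z)$. This
choice has three effects. It no longer matters which face contains $\gamma'$,
so one proof suffices. The exponential factor which the amplitudes bring into
the integral identity is removed by looking at its Fourier series in $x_n$,
in place of the Plemelj formula, the argument principle and a holomorphic
logarithm. Finally, the gauge function is automatically zero on the
measurement sets, so its boundary values need not be determined. We also do
without the preliminary gauge $A\cdot\nu=0$ and without Runge approximation.
The special solutions are constructed here from the beginning, and only
textbook facts from analysis are assumed.

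Let us describe the earlier work and the ideas taken from it. The case $A=0$
of the theorems of \cite{KLU} is due to Li and Uhlmann \cite{LU}, and
stability in that case to Caro and Marinov \cite{CM}. Liu and Yang \cite{LY}
carried the scheme of \cite{KLU} over to bounded magnetic potentials. We do
not treat that extension, nor the results of \cite{KLU} on bounded domains.
The recent paper \cite{ZDJ} allows arbitrary measurement sets for
coefficients supported away from the faces, and relies on \cite{KLU}
otherwise. For the local data problem on compact manifolds, with smooth
magnetic and electric potentials, see \cite{Local}.

Complex geometric optics solutions go back to \cite{SU}, their use for the
magnetic boundary value problem to \cite{Sun}, and the reflection to Isakov
\cite{Is}. The convexified Carleman weight in Section \ref{sec_cgo} comes
from \cite{KSU,DKSU}, and the smoothing is a variant of the one in
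\cite{KnS}. Opposite phases with a free holomorphic factor in the amplitude
are used in \cite{DKSU,DKSaU}, and a holomorphic phase is paired with its
conjugate to meet a boundary condition in \cite{IUY}. The closest geometric
settings are those of Kenig and Salo \cite{KS} and of Imanuvilov and Yamamoto
\cite{IY}. There, as here, the gradient of the weight is tangent to the
inaccessible boundary and one arrives at an exponentially weighted ray
transform. Solutions with periodic variables appear in \cite{BC,Ca}.
Proposition \ref{identity} rearranges the duality argument behind the Runge
theorems of \cite{AU,KLU}. Proposition \ref{linear} is a cylindrical
counterpart of arguments of Eskin and Ralston \cite{ER} and of
\cite[Lemma 5.1]{DKSU}.

Section \ref{sec_cgo} constructs the solutions on the cylinder, and Section
\ref{sec_proof} proves Theorem \ref{main}. The two facts that we need about
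the direct problem are proved in Appendix \ref{sec_direct}. After a dilation
we may take $L=\pi$, and we do so from now on. The dot product on $\C^n$ is
bilinear.

\section{Complex geometric optics solutions on a cylinder}\label{sec_cgo}

Let $\T=\R/2\pi\Z$, $M=\R^{n-1}\times\T$ and $X=\{x\in M:|x'|<R\}$, where
$R>0$. Consider an operator
\begin{equation}\label{P}
P=-\Delta-2iA\cdot\nabla+p,\qquad A\in L^\infty(M,\C^n),\quad
p\in L^\infty(M,\C).
\end{equation}
Let $\omega\in\R^{n-1}$ be a unit vector, and put $s=\omega\cdot x'$ and
$\theta=(\omega,\pm i)$. For a positive integer $\tau$ the function
$e^{\tau\theta\cdot x}$ is well defined on $M$. Since $\theta\cdot\theta=0$,
\begin{equation}\label{conj}
P_\tau:=e^{-\tau\theta\cdot x}Pe^{\tau\theta\cdot x}
=P-2\tau\,\theta\cdot(\nabla+iA).
\end{equation}
We write $\|r\|_\tau=\|r\|_{L^2(X)}+\tau^{-1}\|\nabla r\|_{L^2(X)}$.

\begin{prop}\label{solve}
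For all large $\tau$ and all $f\in L^2(X)$, the equation $P_\tau r=f$ has a
solution $r\in H^2(X)$ with $\|r\|_\tau\le C\tau^{-1}\|f\|_{L^2(X)}$, where
$C$ is independent of $\tau$ and $f$.
\end{prop}

\begin{proof}
Let $X'=\{x\in M:|x'|<R+1\}$, and let $\|\cdot\|$ be the norm of $L^2(X')$.
Take $\lambda\ge1$ and $\tau\ge2\lambda(R+1)$, and put
$\varphi=\tau s+\lambda s^2/2$. Then $\varphi'=\tau+\lambda s$ lies between
$\tau/2$ and $2\tau$ on $X'$. The symmetric and antisymmetric parts of
$T=e^{\varphi}\Delta e^{-\varphi}$, and their commutator, are
\[
S=\Delta+(\varphi')^2,\qquad N=-2\varphi'\p_s-\lambda,\qquad
[S,N]=4\lambda\big((\varphi')^2-\p_s^2\big).
\]
Hence, for $v\in C_0^\infty(X')$,
\[
\|Tv\|^2=\|Sv\|^2+\|Nv\|^2+([S,N]v,v)\ge\lambda\tau^2\|v\|^2 .
\]
Given $F\in L^2(X)$, extended by zero, apply the Riesz representation theorem
to the functional $Tv\mapsto-(v,F)$ on the closure of $TC_0^\infty(X')$. We
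obtain $w=GF$, depending linearly on $F$, with
\[
-e^{-\varphi}\Delta(e^{\varphi}w)=F\ \text{ in }X',\qquad
\tau\|w\|\le\lambda^{-1/2}\|F\| .
\]
By interior regularity $w\in H^2_{\rm loc}(X')$, and
$-\Delta w=F+2\varphi'\p_sw+((\varphi')^2+\lambda)w$. Fix
$\chi\in C_0^\infty(X',[0,1])$ equal to $1$ on $X$. Multiplication by
$\chi^2\overline w$ and integration by parts give
\[
\|\chi\nabla w\|^2\le\|F\|\|w\|+C\tau\|w\|\|\chi\nabla w\|+C\tau^2\|w\|^2 .
\]
It follows that $\tau\|GF\|_\tau\le C\lambda^{-1/2}\|F\|$, with $C$
independent of $\lambda$ and $\tau$. Therefore, in
\[
e^{-\varphi}Pe^{\varphi}G=I+\big(p-2iA\cdot(\nabla+\nabla\varphi)\big)G,
\]
the last term has norm at most $C\lambda^{-1/2}$ on $L^2(X)$. Fix $\lambda$
so large that this is at most $1/2$. A Neumann series now solves
$e^{-\varphi}P(e^{\varphi}w)=F$ in $X$, with $w\in H^2(X)$ and
$\tau\|w\|_\tau\le C\|F\|$. Finally,
$e^\varphi=\beta e^{\tau\theta\cdot x}$, where
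$\beta=e^{\lambda s^2/2\mp i\tau x_n}$. On $X$ the functions $\beta$,
$1/\beta$ and $\tau^{-1}\nabla\beta$ are bounded uniformly in $\tau$, so we
may take $F=f/\beta$ and $r=\beta w$.
\end{proof}

\begin{prop}\label{cgo}
Let $a\in C(M)$ satisfy $\theta\cdot(\nabla+iA)a=0$ in the sense of
distributions. Then for large $\tau$ there are $a_\tau\in H^2(X)$ such that
$P(e^{\tau\theta\cdot x}a_\tau)=0$ in $X$, and
\[
a_\tau\to a,\qquad \tau^{-1}\nabla a_\tau\to0\qquad
\text{in }L^2(X)\text{ as }\tau\to\infty .
\]
\end{prop}

\begin{proof}
Let $b_\tau$ be the mollification of $a$ at scale $\tau^{-1/3}$. Then
$\|b_\tau\|_{H^2(X)}=O(\tau^{2/3})$. Since $a$ and $\theta\cdot\nabla a$ are
locally bounded, $b_\tau\to a$ and
$\theta\cdot\nabla b_\tau\to\theta\cdot\nabla a$ in $L^2(X)$. Thus
$\|P_\tau b_\tau\|_{L^2(X)}=o(\tau)$ by \eqref{conj}. Proposition \ref{solve}
gives $r_\tau$ with $P_\tau r_\tau=-P_\tau b_\tau$ and
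$\|r_\tau\|_\tau\to0$. Set $a_\tau=b_\tau+r_\tau$.
\end{proof}

It remains to produce amplitudes. Let $\theta=(\omega,i)$, and suppose that
$A$ vanishes outside $X$ and is Lipschitz in $x'$, uniformly in $x_n$. Use
the coordinates
\[
z=s+ix_n\in\C/2\pi i\Z,\qquad y=x'-s\omega\in\omega^\perp\simeq\R^{n-2},
\]
in which $\theta\cdot x=z$ and
$\theta\cdot\nabla=\p_s+i\p_n=2\p_{\bar z}$. The function $(1-e^{-z})^{-1}$
has a single pole on $\C/2\pi i\Z$, at $0$, which is simple with residue $1$.
Hence $2\p_{\bar z}(1-e^{-z})^{-1}=2\pi\delta_0$. With $d^2t$ denoting area
measure, we conclude that
\begin{equation}\label{Phi}
\Phi_A(z,y)=\frac1{2\pi i}\int_{\C/2\pi i\Z}
\frac{\theta\cdot A(z-t,y)}{1-e^{-t}}\,d^2t
\qquad\text{solves}\qquad \theta\cdot\nabla\Phi_A=-i\,\theta\cdot A .
\end{equation}
The kernel is integrable near $0$, is bounded away from this pole, and tends
to zero as $\operatorname{Re}t\to-\infty$. So $\Phi_A$ is bounded, and
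\begin{equation}\label{Phi_limits}
\Phi_A\to0\ \text{ as }s\to-\infty,\qquad \Phi_A=0\ \text{ for }|y|\ge R .
\end{equation}
It is continuous in $z$, by continuity of translations in $L^1_{\rm loc}$,
and uniformly Lipschitz in $y$. Hence it is continuous on $M$. Mollifying
$\Phi_A$ justifies the chain rule
\begin{equation}\label{chain}
\theta\cdot\nabla e^{\pm\Phi_A}=\mp i(\theta\cdot A)e^{\pm\Phi_A}.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{sec_proof}

Shrinking $\gamma$ and $\gamma'$, we assume that they are non-empty and
disjoint from $\overline B$. Choose $R$ with
$\overline B\subset\{|x'|<R\}$, and put
\[
\Omega=\{x\in\Sigma:|x'|<R\},\qquad P_j=\cL_{A^{(j)},q^{(j)}}-k^2,\qquad
P_j^t=\cL_{-A^{(j)},q^{(j)}}-k^2 .
\]
All four operators equal $-\Delta-k^2$ in $E=\Sigma\setminus\overline B$,
which is connected since $n\ge3$. We shall use unique continuation in the
following form: if $w\in H^2_{\rm loc}(\overline\Sigma)$ solves
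$(\Delta+k^2)w=0$ in $E$ and has zero Cauchy data on $\gamma$ or on
$\gamma'$, then $w=0$ in $E$. Indeed, its extension by zero across that set
is still a solution, and is therefore real analytic.

We begin with an integral identity.

\begin{prop}\label{identity}
Let $u_1,u_2\in H^2(\Omega)$ vanish for $x_n=0$ and $x_n=\pi$, and let
$P_1u_1=0$ and $P_2^tu_2=0$ in $\Omega$. Then
\[
\int_\Omega u_2\,(P_1-P_2)u_1\,dx=0 .
\]
\end{prop}

\begin{proof}
Take $\chi=\chi(x')$ smooth, compactly supported in $\{|x'|<R\}$, and equal
to $1$ near $\overline B$. Put $v_2=\chi u_2$ and $F=P_2^tv_2$, so that $F=0$
near $\overline B$. By Proposition \ref{exist} there is an admissible $v_1$
with $P_1^tv_1=F$ and $v_1|_{\p\Sigma}=0$.

For $f\in C_0^\infty(\gamma)$, let $w_j$ be the admissible solution of
\eqref{direct} for $P_j$. By \eqref{data} and unique continuation, $w_1=w_2$
in $E$. Green's formula \eqref{green} gives
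\[
\int_\gamma f\,\p_\nu v_j\,dS=-\int_E w_jF\,dx,\qquad j=1,2,
\]
and the right side does not depend on $j$. Thus $v_1-v_2$ has zero Cauchy
data on $\gamma$, and $v_1=v_2$ in $E$. In particular, both $v_j$ vanish
outside the support of $\chi$. We may therefore apply \eqref{green} to $v_j$
and to $u_1$, cut off away from that support, and get
\[
\int_\Omega v_1P_1u_1\,dx=\int_\Omega u_1F\,dx=\int_\Omega v_2P_2u_1\,dx .
\]
The left side is zero, and $v_2P_2u_1=u_2(P_2-P_1)u_1$.
\end{proof}

Next we pass to the cylinder. Regard $\Sigma$ as one half of $M$, and write
$U^*(x)=U(x',-x_n)$. In $\Sigma$, each of $P_j$ and $P_j^t$ has the form
\eqref{P}, with first order coefficient $A^{(j)}$ and $-A^{(j)}$
respectively, and with a bounded zeroth order coefficient. Extend these
coefficients to $M$, taking $A_n^{(j)}$ odd in $x_n$ and all the others even.
The extension of $A_n^{(j)}$ may jump across $\p\Sigma$, which Section
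\ref{sec_cgo} allows. We keep the same names for the extended operators. They
commute with $U\mapsto U^*$, and
\[
P_1-P_2=-2iA\cdot\nabla+p,\qquad A=A^{(1)}-A^{(2)},
\]
where $p$ is bounded and supported in $X$. If $A=0$, then
$p=q^{(1)}-q^{(2)}$ in $\Sigma$.

Let $U_1,U_2\in H^2(X)$ solve $P_1U_1=0$ and $P_2^tU_2=0$. The odd solutions
$u_j=U_j-U_j^*$ vanish for $x_n=0$ and $x_n=\pi$, so Proposition
\ref{identity} applies to them. Substituting $x_n\mapsto-x_n$ in the term
containing $U_1^*$, we obtain
\begin{equation}\label{doubled}
\int_X(U_2-U_2^*)\,(P_1-P_2)U_1\,dx=0 .
\end{equation}

Fix $\theta=(\omega,i)$, and let $g\in C^\infty(M)$ satisfy
$\theta\cdot\nabla g=0$. By \eqref{chain}, Proposition \ref{cgo} applies to
$P_1$ with the vector $\theta$ and the amplitude $a_1=ge^{\Phi_{A^{(1)}}}$,
and to $P_2^t$ with the vector $-\theta$ and the amplitude
$a_2=e^{-\Phi_{A^{(2)}}}$. Note that $a_1a_2=ge^{\Phi}$, where $\Phi=\Phi_A$.
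For the resulting solutions $U_1=e^{\tau z}a_{1,\tau}$ and
$U_2=e^{-\tau z}a_{2,\tau}$, the identity \eqref{doubled} reads
\begin{equation}\label{key}
\int_X\big(a_{2,\tau}-e^{2i\tau x_n}a_{2,\tau}^*\big)
\big(-2i\tau(\theta\cdot A)a_{1,\tau}-2iA\cdot\nabla a_{1,\tau}
+p\,a_{1,\tau}\big)\,dx=0 .
\end{equation}
As $\tau\to\infty$, the first factor tends to $a_2$ weakly in $L^2(X)$, by
the Riemann--Lebesgue lemma. The second, divided by $\tau$, tends to
$-2i(\theta\cdot A)a_1$ in norm. Hence
\begin{equation}\label{nonlinear}
\int_M(\theta\cdot A)\,e^{\Phi}g\,dx=0 .
\end{equation}
The factor $e^\Phi$ can be dropped.

\begin{prop}\label{linear}
The function $\Phi$ has compact support. Consequently,
$\int_M(\theta\cdot A)\,g\,dx=0$ for all $g\in C^\infty(M)$ with
$\theta\cdot\nabla g=0$.
\end{prop}

\begin{proof}
For $m\in\Z$ set
\[
c_m(s,y)=\frac1{2\pi}\int_\T e^{-mz}e^{\Phi}\,dx_n,
\qquad\text{so that}\qquad
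\p_sc_m=\frac1{2\pi i}\int_\T(\theta\cdot A)e^{-mz}e^{\Phi}\,dx_n
\]
by \eqref{chain}. This derivative is continuous and vanishes for $|s|\ge R$.
Taking $g=e^{-mz}\psi(y)$ in \eqref{nonlinear}, with $\psi$ an arbitrary test
function, we find that $c_m(R,y)=c_m(-R,y)$. Thus, for fixed $y$, the
function $c_m$ takes one and the same value at all $s$ with $|s|\ge R$. For
$m\ne0$ this value is $0$, since $|c_m|\le Ce^{-ms}$. For $m=0$ it is $1$, by
\eqref{Phi_limits}. The $e^{ms}c_m$ are the Fourier coefficients of $e^\Phi$
in $x_n$, and so $e^\Phi=1$ for $|s|\ge R$.

The continuous function $\Phi$ is therefore constant on each of the connected
sets $\{s\ge R\}$ and $\{s\le-R\}$. As $n\ge3$, both contain points with
$|y|\ge R$, where $\Phi=0$. Hence $\Phi$ is supported in
$\{|s|\le R,\ |y|\le R\}$. The last assertion follows from
$\theta\cdot A=i\theta\cdot\nabla\Phi$ by integration by parts.
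\end{proof}

We can now recover the magnetic field. For a compactly supported distribution
$F$ on $M$, let
\[
\widehat F(\zeta)=\int_MFe^{\zeta\cdot x}\,dx,\qquad
\zeta=(\eta,im),\quad \eta\in\C^{n-1},\quad m\in\Z .
\]
This is entire in $\eta$, and for imaginary $\eta$ it is the Fourier
transform on $M$. To prove that $F=0$, it is thus enough to show that
$\widehat F(\zeta)=0$ whenever
\begin{equation}\label{range}
m\in\Z,\qquad \eta\in\R^{n-1},\qquad |\eta|>|m| .
\end{equation}
Fix such a $\zeta$. For $\theta=(\omega,i)$, the condition
$\theta\cdot\zeta=0$ means that $\omega\cdot\eta=m$. When it holds, we may
take $g=e^{\zeta\cdot x}$ in Proposition \ref{linear} and get
$\theta\cdot\widehat A(\zeta)=0$. The unit vectors $\omega$ with
$\omega\cdot\eta=m$ form a sphere of positive radius in an affine hyperplane
of $\R^{n-1}$ (two points if $n=3$), so they include $n-1$ affinely
independent points. The corresponding vectors $\theta$ are linearly
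independent over $\C$, and they annihilate both $\zeta\ne0$ and
$\widehat A(\zeta)$. Hence $\widehat A(\zeta)$ is a multiple of $\zeta$, and
\[
(\p_jA_l-\p_lA_j)^{\wedge}(\zeta)
=\zeta_l\widehat A_j(\zeta)-\zeta_j\widehat A_l(\zeta)=0 .
\]
This proves that $dA^{(1)}=dA^{(2)}$.

It remains to recover the electric potential. Since $\Sigma$ is convex,
$A^{(1)}-A^{(2)}=\nabla\Psi$ in $\Sigma$ for some
$\Psi\in C^{1,1}(\overline\Sigma)$. Since $E$ is connected, we may take
$\Psi=0$ in $E$. We have
\[
\cL_{A^{(1)},q^{(2)}}=e^{-i\Psi}\cL_{A^{(2)},q^{(2)}}e^{i\Psi}.
\]
Multiplication by $e^{\pm i\Psi}$ preserves $H^2_{\rm loc}(\overline\Sigma)$
and zero Dirichlet values. It changes nothing in $E$, and in particular
nothing near $\gamma$, near $\gamma'$, or near infinity. The hypotheses of
the theorem therefore remain true when $A^{(2)}$ is replaced by $A^{(1)}$.
After this replacement $A=0$ and $\Phi=0$. Letting $\tau\to\infty$ in
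\eqref{key}, now without dividing by $\tau$, we get $\int_Mpg\,dx=0$. For
$\zeta$ as in \eqref{range}, choose a unit vector $\omega$ with
$\omega\cdot\eta=m$, and $g=e^{\zeta\cdot x}$. Then $\widehat p(\zeta)=0$.
Thus $p=0$, that is, $q^{(1)}=q^{(2)}$. Theorem \ref{main} is proved.

\appendix

\section{The direct problem in the slab}\label{sec_direct}

Let $A$ and $q$ be as in the introduction, with $L=\pi$, and write
$P=\cL_{A,q}-k^2$ and $P^t=\cL_{-A,q}-k^2$. The following notions are those
of \cite[Appendix A]{KLU}. As there, the frequencies $k=1,2,\dots$ are
excluded when $n=3$.

\begin{defn}\label{def_adm}
Let $u=\sum_{l\ge1}u_l(x')\sin lx_n\in H^2_{\rm loc}(\overline\Sigma)$, and
suppose that for large $\rho=|x'|$ it solves $(\Delta+k^2)u=0$ and vanishes
on $\p\Sigma$. We call $u$ \emph{admissible} if, as $\rho\to\infty$,
\begin{itemize}
\item[(i)] $u_l=O(\rho^{1-n/2})$ and
$(\p_\rho-i\sqrt{k^2-l^2})u_l=o(\rho^{1-n/2})$ for $l<k$;
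\item[(ii)] $u_l=O(\rho^{3-n})$ and $\nabla u_l=O(\rho^{2-n})$ for $l=k$;
\end{itemize}
and if $u_l\in H^2(\R^{n-1})$ for $l>k$. We call $k$ \emph{admissible} for
$\cL_{A,q}$ if $u=0$ is the only admissible function with $Pu=0$ and
$u|_{\p\Sigma}=0$.
\end{defn}

Every function in $H^2(\Sigma)$ with bounded support is admissible. For
$k<1$, admissible functions lie in $H^2(\Sigma)$, by the Plancherel argument
in Proposition \ref{exist}, and the condition on $k$ says that $k^2$ is not a
Dirichlet eigenvalue.

\begin{prop}
If $u$ and $v$ are admissible and $v|_{\p\Sigma}=0$, then
\begin{equation}\label{green}
\int_\Sigma(vPu-uP^tv)\,dx=\int_{\p\Sigma}u\,\p_\nu v\,dS .
\end{equation}
\end{prop}

\begin{proof}
The integrand on the left is the divergence of $u\nabla v-v\nabla u-2iAuv$.
For large $\rho$, Parseval's identity shows that the flux of this field
through $\Sigma\cap\{|x'|=\rho\}$ is $\frac\pi2\sum_lW_l(\rho)$, where
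\[
W_l(\rho)=\int_{|x'|=\rho}(u_l\p_\rho v_l-v_l\p_\rho u_l)\,dS .
\]
Each $W_l$ is constant for large $\rho$, because $u_l$ and $v_l$ solve the
same Helmholtz equation there. It tends to zero if $l\le k$, by (i) and (ii),
and it is integrable in $\rho$ if $l>k$. So each $W_l$ vanishes, and the
divergence theorem gives \eqref{green}.
\end{proof}

\begin{prop}\label{exist}
Let $k$ be admissible for $\cL_{A,q}$. For all $F\in L^2(\Sigma)$ and
$f\in H^{3/2}(\Gamma_1)$ with bounded supports, there is a unique admissible
$u$ with $Pu=F$, $u|_{\Gamma_1}=f$ and $u|_{\Gamma_2}=0$. Moreover, $k$ is
admissible for $\cL_{-A,q}$, so the same holds for $P^t$.
\end{prop}

\begin{proof}
Uniqueness holds by definition. Subtracting an $H^2$ extension of the
boundary values with bounded support, we may assume that $f=0$. Take
$\Omega=\Sigma\cap\{|x'|<R\}$ so large that $A$, $q$ and $F$ vanish outside
it. For $h\in L^2(\Omega)$, extended by zero, solve
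$(-\Delta_{x'}+l^2-k^2)u_l=h_l$ as follows. For $l<k$ convolve with the
outgoing fundamental solution, and for $l=k$ with the Newtonian kernel. For
$l>k$ use the Fourier multiplier
$(|\xi|^2+l^2-k^2)^{-1}\le C(|\xi|^2+l^2)^{-1}$. By Plancherel's theorem the
modes with $l>k$ sum to an element of $H^2(\Sigma)\cap H^1_0(\Sigma)$. We
obtain an admissible function $G_0h$ which vanishes on $\p\Sigma$ and solves
$(-\Delta-k^2)G_0h=h$, and $G_0:L^2(\Omega)\to H^2(\Omega)$ is bounded.

The operator $P+\Delta+k^2$ is of first order, with bounded coefficients
vanishing outside $\Omega$. By Rellich's compactness theorem, $PG_0$ is a
compact perturbation of the identity on $L^2(\Omega)$. If $PG_0h=0$, then
$G_0h=0$ since $k$ is admissible, and so $h=0$. By the Fredholm alternative
$PG_0$ is invertible, and $u=G_0(PG_0)^{-1}F$ is the required solution.

Finally, let $v$ be admissible, with $P^tv=0$ and $v|_{\p\Sigma}=0$. Applying
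\eqref{green} to $v$ and the solution just found, we get
$\int_\Sigma vF\,dx=0$ for every $F\in C_0^\infty(\Sigma)$. Hence $v=0$.
\end{proof}

\end{document}
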